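\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cat}{\mathbf c}
\newcommand{\api}{\mathfrak a_{\pi}}
\newcommand{\ap}{\mathfrak a_{\mathrm p}}
\newcommand{\Pf}{P_4^{\mathrm{bic}}}
\newcommand{\Ps}{P_6^{\mathrm{bic}}}
\newcommand{\gl}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A direct classification of plane and planar 2-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the molecular expansions of the species of plane and of planar 2-trees, due to Labelle, Lamathe and Leroux. A reflection of a triangulated polygon preserves exactly one edge. Cutting along this edge, or around the centre when there is a rotation, lists every symmetric 2-tree exactly once, together with its stabilizer. The asymmetric 2-trees are then counted by the orbit--stabilizer formula. No dissymmetry theorem, addition formula or generating series is needed.
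\end{abstract}

\section{Introduction}

A \emph{2-tree} is a graph grown from a single edge by repeatedly joining a new vertex to both ends of an existing edge. In the terminology of Harary and Palmer~\cite{HP}, it is \emph{planar} if it can be drawn in the plane with all bounded faces triangular, and \emph{plane} if such a drawing is specified. Its \emph{size} is its number of triangles.

As in \cite{LLL}, we view a plane or planar 2-tree of size $n\geq1$ as a triangulation of an $(n+2)$-gon by diagonals, and we take the polygon to be regular. The sides of the polygon are the edges lying in only one triangle, so every graph isomorphism respects the boundary and is induced by an isometry. Thus \emph{plane types} are triangulations up to rotation, and \emph{planar types} are triangulations up to rotation and reflection. A \emph{symmetry} of a triangulation is a rotation or reflection preserving it.

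Let $\api$ and $\ap$ be the species of plane and of planar 2-trees, labelled at triangles. Their molecular expansions sort the types according to the permutation group that their automorphisms induce on the triangles. They begin with
\begin{align*}
\api&=1+X+E_2(X)+X^3+X^4+2E_2(X^2)+XC_3(X)+6X^5+\cdots,\\
\ap&=1+X+E_2(X)+XE_2(X)+2E_2(X^2)+XE_3(X)+2X^5+2XE_2(X^2)+\cdots.
\end{align*}
The complete expansions are the main results of Labelle, Lamathe and Leroux \cite[Theorems 7 and 12]{LLL}, and they appear below as Theorems~\ref{plane} and~\ref{planar}. The proof in \cite{LLL} uses a dissymmetry theorem to express each species through three pointed species. These are expanded by means of four addition formulas and of the powers of the Catalan series up to the sixth, and the results are then recombined.

Our argument draws on older ideas. Moon and Moser~\cite{MM} counted the planar types from the numbers of triangulations fixed by each rotation and reflection, and Brown~\cite{Br} counted the plane types. The treatment of rotations through the central diagonal or triangle belongs to this tradition; see also \cite{BR,Ko}. Enumerations by symmetry group were carried out by Cyvin et al.~\cite{Cy} for the closely related polyenes, and by Beineke and Pippert~\cite{BP} in dimension three. Weighting a type by the inverse order of its group is classical, and is used in \cite{PR} and \cite[Section 5.3]{LLL}. The three kinds of involution that we meet occur, for edge-pointed structures, in \cite[Section 3]{LLL}. What we add is the use of the unique edge preserved by a reflection as a canonical root. It gives a list of the symmetric types without repetitions, from which the molecular species can be read off. Hence there are no pointed species to cancel, and no fixed-point counts to invert over a lattice of subgroups.

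The pieces from which the list is built are rooted triangulations. A \emph{branch} is a triangulated polygon with a distinguished side, its \emph{base}, up to orientation-preserving isomorphism. The single edge $\eps$ is the branch of size $0$. The number of branches $R$ of size $|R|=k$ is the Catalan number $\cat_k=\frac1{k+1}\binom{2k}{k}$. We put $\cat_x=0$ for $x\notin\N$.

Every branch other than $\eps$ is uniquely of the form $R\wedge S$: a \emph{base triangle} carrying the branch $R$ on its left side and the branch $S$ on its right side. The mirror image $R\mapsto\overline R$ satisfies $\overline{R\wedge S}=\overline S\wedge\overline R$. Call $R$ a \emph{palindrome} if $R=\overline R$. The palindromes other than $\eps$ are the branches $S\wedge\overline S$, so there are $\cat_{(k-1)/2}$ palindromes of size $k\geq1$. The other branches of size $k$ fall into
\begin{equation}\label{p}
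p_k=\tfrac12\bigl(\cat_k-\cat_{(k-1)/2}\bigr)
\end{equation}
pairs $\{R,\overline R\}$. For non-integral $k$, formula \eqref{p} gives $p_k=0$.

Section~2 recalls the molecular species that will occur. Section~3 describes the symmetric triangulations as gluings of branches. The two expansions are proved in Section~4, and Section~5 deduces the unlabelled enumeration.

\section{The auxiliary molecular species}

Each type of size $n$ contributes to the molecular expansion one term $X^n/H$, where $H\leq\Sym_n$ is the group of permutations of its triangles induced by its automorphisms \cite{BLL}. Besides $E_2(Y)=Y^2/\Z_2$ and $C_3(Y)=Y^3/\Z_3$, we need two species defined in \cite{LLL}:
\[
\Pf(X,Y)=\frac{X^2Y^4}{\Z_2\times\Z_2},\qquad \Ps(X,Y)=\frac{X^3Y^6}{\Sym_3}.
\]
With letters for $X$-points and digits for $Y$-points, the first group is generated by $(ab)(12)(34)$ and $(14)(23)$, and the second by $(bc)(12)(36)(45)$ and $(abc)(135)(246)$.

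In all four species, the $Y$-points form one regular orbit. Substituting $X^k$ for $Y$ replaces each $Y$-point by a list of $k$ points, and so produces $k$ regular orbits. A group acting with $k$ regular orbits, and with the other orbits shown below, therefore gives the following molecular species:
\begin{equation}\label{dict}
\begin{array}{c|l|l}
\text{group}&\text{non-regular orbits}&\text{molecular species}\\ \hline
\Z_2&f\geq0\text{ fixed points}&X^fE_2(X^k)\\
\Z_3&\text{one fixed point}&XC_3(X^k)\\
\Z_2\times\Z_2&\text{one orbit of size }2&\Pf(X,X^k)\\
\Sym_3&\text{one fixed point, one orbit of size }3&X\Ps(X,X^k)
\end{array}
\end{equation}
Here the orbit sizes determine the action, up to an automorphism of the group. The case $k=0$ is included, with $\Pf(X,1)=E_2(X)$ and $\Ps(X,1)=E_3(X)$.

\section{Gluing formulas}

Write $\gl{R,S}$ for the triangulation obtained by gluing two branches along their bases. Write $\gl{R,R,R}$ for the one obtained by gluing a copy of $R$ to each side of a new \emph{central} triangle. Cutting along one side of that triangle shows that
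\begin{equation}\label{triple}
\gl{R,R,R}=\gl{R,R\wedge R}.
\end{equation}
Throughout this section, $T$ is a triangulation of size at least $2$.

\begin{prop}\label{rot}
The triangulation $T$ has a nontrivial rotation if and only if it is $\gl{R,R}$ or $\gl{R,R,R}$ with $R\neq\eps$. In that case:
\begin{enumerate}
\item[(i)] its rotation group has order $2$ or $3$ respectively, and a nontrivial rotation fixes no triangle except the central one of $\gl{R,R,R}$;
\item[(ii)] its plane type determines $R$, its planar type determines $\{R,\overline R\}$, and it has a reflection if and only if $R=\overline R$.
\end{enumerate}
\end{prop}

\begin{proof}
The centre of the polygon is interior to a unique diagonal or triangle of $T$, and every symmetry preserves this \emph{central cell}. A nontrivial rotation thus has order $2$ or $3$ respectively. It permutes cyclically the branches attached to the cell, so these are equal. Conversely, $\gl{R,R}$ and $\gl{R,R,R}$ have such a rotation, and their gluing edge or triangle is the central cell. A triangle fixed by a nontrivial rotation has its centroid at the centre, which completes (i).

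Since the central cell is canonical, the plane type determines $R$. Passing to the mirror image of $T$ replaces $R$ by $\overline R$. Finally, $T$ has a reflection exactly when it has the same plane type as its mirror image. This gives (ii).
\end{proof}

\begin{prop}\label{axis}
A reflection $\sigma$ of $T$ preserves exactly one edge $e$. Either $e$ lies on the axis and $\sigma$ fixes no triangle, or $e$ is perpendicular to the axis and $\sigma$ fixes just the one or two triangles containing $e$.
\end{prop}

\begin{proof}
Let $\ell$ be the segment that the polygon cuts on the axis. Distinct triangles have disjoint interiors, so a triangle is fixed by $\sigma$ exactly when $\ell$ meets its interior. If no triangle is fixed, then $\ell$ is a diagonal $e$ of $T$.

Otherwise $\ell$ crosses a fixed triangle, from a vertex to the midpoint of the opposite side $e$, and $\sigma$ exchanges the ends of $e$. That vertex is on the boundary, so it is an end of $\ell$. If $e$ is a side of the polygon, then $\ell$ ends on $e$. If not, $\ell$ enters the other triangle containing $e$. This triangle is therefore fixed, and $\ell$ ends at its third vertex.

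In every case, $e$ is the only edge whose midpoint lies on $\ell$.
\end{proof}

\begin{prop}\label{refl}
The planar types of size at least $2$ whose only nontrivial symmetry is a reflection are the following, each listed once:
\begin{enumerate}
\item[(a)] $\gl{R,\overline R}$, for each pair $\{R,\overline R\}$ with $R\neq\overline R$;
\item[(b)] $\gl{U,V}$, for each pair $\{U,V\}$ of distinct palindromes which is not of the form $\{W,W\wedge W\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ be a reflection of $T$, and cut $T$ along the edge $e$ of Proposition~\ref{axis}. If $e$ lies on the axis, we get two mirror-image branches $R,\overline R$. If it is perpendicular to the axis, we get two palindromes $U,V$, one of which may be $\eps$. When $\sigma$ is the only reflection, $e$ is canonical. The pair of branches, being stable under mirror image, then depends only on the planar type, and it determines that type.

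Conversely, every gluing $\gl{R,\overline R}$ or $\gl{U,V}$ has a reflection $\sigma$ preserving the gluing edge $e$. It has a further nontrivial symmetry if and only if it has a nontrivial rotation, that is, if and only if it is some $\gl{W,W}$ or $\gl{W,W,W}$. In that case $\sigma$ preserves the central diagonal, or a side of the central triangle, and this edge must be $e$ by Proposition~\ref{axis}. The two branches are then $W,W$ or $W,W\wedge W$. By \eqref{triple} and Proposition~\ref{rot}, all such pairs do give a rotation. These are precisely the pairs left out of (a) and (b), since $|R|=|\overline R|$.
\end{proof}

\section{Molecular expansion of plane and planar 2-trees}

The edge and the triangle contribute $1+X$ to both species. For size $n\geq2$, the symmetric types come from Section~3, and one equation gives the others. The $n+2$ rotations of the polygon act on its $\cat_n$ triangulations, and so does the dihedral group of order $2(n+2)$. Let $G^+(T)$ and $G(T)$ be the stabilizers of $T$ in these two groups. The orbit--stabilizer formula gives
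\begin{equation}\label{mass}
\sum_{\text{plane types}}\frac1{|G^+(T)|}\;=\;2\sum_{\text{planar types}}\frac1{|G(T)|}\;=\;\frac{\cat_n}{n+2}\;=\;\frac23\cat_n-\frac16\cat_{n+1},
\end{equation}
where the sums run over types of size $n$. The last equality is $(n+2)\cat_{n+1}=(4n+2)\cat_n$.

\subsection{Plane 2-trees}

\begin{theo}[\cite{LLL}]\label{plane}
The species of plane 2-trees has the molecular expansion
\[
\api=1+X+\sum_{k\geq2}b_kX^k+\sum_{k\geq1}\cat_kE_2(X^k)+\sum_{k\geq1}\cat_kXC_3(X^k),
\]
where
\[
b_k=\tfrac23\cat_k-\tfrac16\cat_{k+1}-\tfrac12\cat_{k/2}-\tfrac13\cat_{(k-1)/3}.
\]
\end{theo}

\begin{proof}
By Proposition~\ref{rot} and \eqref{dict}, each branch $R$ of size $k\geq1$ gives one type $\gl{R,R}$, of species $E_2(X^k)$, and one type $\gl{R,R,R}$, of species $XC_3(X^k)$. All other types have $G^+(T)=1$. If $b_n$ is the number of these of size $n$, the first sum in \eqref{mass} equals $b_n+\frac12\cat_{n/2}+\frac13\cat_{(n-1)/3}$.
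\end{proof}

\subsection{Planar 2-trees}

\begin{theo}[\cite{LLL}]\label{planar}
The species of planar 2-trees has the molecular expansion
\begin{align*}
\ap={}&1+X+\sum_{k\geq2}a_k^1X^k+\sum_{k\geq1}a_k^2E_2(X^k)+\sum_{k\geq1}a_k^3XE_2(X^k)+\sum_{k\geq2}a_k^4X^2E_2(X^k)\\
&+\sum_{k\geq2}a_k^5XC_3(X^k)+\sum_{k\geq0}a_k^6\Pf(X,X^k)+\sum_{k\geq0}a_k^7X\Ps(X,X^k),
\end{align*}
where
\begin{align*}
a_k^1&=\tfrac13\cat_k-\tfrac1{12}\cat_{k+1}-\tfrac34\cat_{k/2}-\tfrac12\cat_{(k-1)/2}-\tfrac16\cat_{(k-1)/3}+\tfrac12\cat_{(k-2)/4}+\tfrac12\cat_{(k-4)/6},\\
a_k^2&=\cat_k-\cat_{(k-1)/2},\\
a_k^3&=a_k^6=a_k^7=\cat_k,\\
a_k^4&=\tfrac12(\cat_{k+1}-\cat_{k/2})-\cat_{(k-1)/3},\\
a_k^5&=\tfrac12(\cat_k-\cat_{(k-1)/2}).
\end{align*}
\end{theo}

\begin{proof}
Each symmetric type of size at least $2$ occurs exactly once in the table below. Rows 1--4 come from Proposition~\ref{rot}, and rows 5--7 from Proposition~\ref{refl}. Here $R\neq\overline R$ is taken up to mirror image, and $U,V$ are palindromes other than $\eps$, subject in row~7 to Proposition~\ref{refl}(b).
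\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c|l|l}
&\text{type}&\text{size of branches}&G(T)&\text{species}&\text{number}\\ \hline
1&\gl{R,R}&|R|=k&\Z_2&E_2(X^k)&p_k\\
2&\gl{R,R,R}&|R|=k&\Z_3&XC_3(X^k)&p_k\\
3&\gl{U,U}&|U|=2k+1&\Z_2\times\Z_2&\Pf(X,X^k)&\cat_k\\
4&\gl{U,U,U}&|U|=2k+1&\Sym_3&X\Ps(X,X^k)&\cat_k\\
5&\gl{R,\overline R}&|R|=k&\Z_2&E_2(X^k)&p_k\\
6&\gl{U,\eps}&|U|=2k+1\geq3&\Z_2&XE_2(X^k)&\cat_k\\
7&\gl{U,V}&|U|+|V|=2k+2&\Z_2&X^2E_2(X^k)&p_{k+1}-\cat_{(k-1)/3}
\end{array}
\]

\emph{The species.} In each row, every reflection preserves a gluing edge. By Propositions~\ref{rot} and~\ref{axis}, the triangles fixed by some nontrivial symmetry are therefore the central triangle, in rows 2 and 4, and the base triangles of the palindromes, in rows 3, 4, 6 and 7. In rows 3 and 4 the rotations permute these base triangles transitively. The remaining triangles form $k$ regular orbits, so \eqref{dict} gives the species shown.

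\emph{The numbers.} Rows 1--6 count mirror pairs or palindromes, as in the introduction. For row~7, write $U=S\wedge\overline S$ and $V=S'\wedge\overline{S'}$, and encode $(U,V)$ by the branch $S\wedge\overline{S'}$, an arbitrary branch of size $k+1$. Exchanging $U$ and $V$ replaces this branch by its mirror image, so there are $p_{k+1}$ pairs $\{U,V\}$ with $U\neq V$. The excluded pairs $\{W,W\wedge W\}$ correspond to the palindromes $W$ with $3|W|+1=2k+2$, and there are $\cat_{(k-1)/3}$ of these. This proves the formulas for $a_k^2,\dots,a_k^7$. Rows 2 and 7 are empty for $k<2$.

\emph{The asymmetric types.} Their number in size $n$ is, by \eqref{mass} and the table,
\begin{align*}
a_n^1={}&\tfrac13\cat_n-\tfrac1{12}\cat_{n+1}-\tfrac12\bigl(3p_{n/2}+\cat_{(n-1)/2}-\cat_{(n-4)/6}\bigr)\\
&-\tfrac13p_{(n-1)/3}-\tfrac14\cat_{(n-2)/4}-\tfrac16\cat_{(n-4)/6}.
\end{align*}
The bracket collects rows 1, 5, 6 and 7, and the second line rows 2, 3 and 4. Substituting $2p_{n/2}=\cat_{n/2}-\cat_{(n-2)/4}$ and $2p_{(n-1)/3}=\cat_{(n-1)/3}-\cat_{(n-4)/6}$ gives the stated value.
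\end{proof}

\begin{rem}
In \cite[Theorem 12]{LLL} the first sum starts at $k=1$. The formula for $a_k^1$ gives $-\frac12$ there, whereas the coefficient of $X$ is $1$. We have corrected this by writing the term $X$ separately. The statement is otherwise unchanged.
\end{rem}

\section{Enumeration formulas}

Adding the coefficients in each degree recovers the classical counts of \cite{Br,MM}.

\begin{cor}
For $n\geq2$, the numbers of unlabelled plane and planar 2-trees of size $n$ are
\begin{align*}
\widetilde a_{\pi,n}&=\frac{\cat_n}{n+2}+\tfrac12\cat_{n/2}+\tfrac23\cat_{(n-1)/3},\\
\widetilde a_{\mathrm p,n}&=\frac{\cat_n}{2(n+2)}+\tfrac34\cat_{n/2}+\tfrac12\cat_{(n-1)/2}+\tfrac13\cat_{(n-1)/3}.
\end{align*}
Of these, $b_n$ and $a_n^1$ respectively are asymmetric.
\end{cor}

For instance, in size $10$ the seven rows of the table contain $20$, $2$, $2$, $1$, $20$, $0$ and $19$ types, and $a_{10}^1=669$. The total is $733$, the number of triangulations of the $12$-gon up to rotation and reflection.

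\end{document}
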